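\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[An elementary proof of quasi-invariance for the cubic 4NLS]
{An elementary proof of quasi-invariance for the cubic fourth order
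nonlinear Schr\"odinger equation in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh and Seong that the Gaussian
measure $\mu_s$, $s>\frac3{10}$, is quasi-invariant under the renormalized
cubic fourth order nonlinear Schr\"odinger equation on the circle.
The proof covers the larger range $s>\frac14$. It rests on one trilinear
H\"older inequality, the conservation of mass, and Liouville's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

This note concerns the transport of Gaussian measures by the renormalized
cubic fourth order nonlinear Schr\"odinger equation (4NLS) on
$\T=\R/(2\pi\Z)$:
\begin{equation}\label{4NLS}
i\dt u=\dx^4u+\NN(u),\qquad
\NN(u)=\Big(|u|^2-2\fint_\T|u|^2dx\Big)u .
\end{equation}
The sign in front of $\NN$ is immaterial for everything below.
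For $s\in\R$, let $\mu_s$ be the law of
\begin{equation}\label{series}
\sum_{n\in\Z}\frac{g_n}{\jb{n}^s}e^{inx},
\qquad \jb{n}=(1+n^2)^{\frac12},
\end{equation}
where the $g_n$ are independent with density $\pi^{-1}e^{-|z|^2}$ on
$\mathbb C$.\footnote{A different variance only changes the constant in the
exponent in Lemma~\ref{LEM:change}.}
This measure is carried by $H^\sigma(\T)$ precisely for $\sigma<s-\frac12$.

Two known facts specify the dynamics. Smooth data give rise to unique global
smooth solutions of \eqref{4NLS}; see \cite{OTz}. For $-\frac13<\sigma<0$,
the resulting solution maps extend to continuous maps
$\Phi(t):H^\sigma(\T)\to H^\sigma(\T)$, $t\in\R$; see Oh and Wang \cite{OW}.
By density, these maps form a group and are compatible for different
$\sigma$. We take $\sigma=-\frac14$.

\begin{theorem}\label{THM:1}
Let $s>\frac14$. For every $t\in\R$, the measures $\Phi(t)_*\mu_s$ and
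$\mu_s$ are mutually absolutely continuous.
\end{theorem}

The question of quasi-invariance for Hamiltonian PDEs goes back to Tzvetkov
\cite{Tz}. For the cubic 4NLS, it was settled for $s>\frac34$ by Oh and
Tzvetkov \cite{OTz}, and for $s>\frac12$ by Oh, Sosoe, and Tzvetkov
\cite{OST}. Oh and Seong \cite{OS} then proved Theorem~\ref{THM:1} for
$s>\frac3{10}$. They build a modified energy by infinitely many normal form
reductions, and they approximate the flow in $H^\sigma$, $\sigma<0$, by means
of a gauge transform and Fourier restriction spaces depending on the data.
Forlano and Tolomeo \cite{FT} found a second proof, which for \eqref{4NLS}
covers $\frac12(\sqrt{13}-3)<s\le\frac12$; the lower endpoint is about
$0.3028$. They combine a probabilistic local theory in Fourier restriction
spaces, the Bou\'e--Dupuis formula, and a version of Bourgain's invariant
measure argument.

Our proof uses none of these tools and treats all $s>\frac14$ at once.
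It has three steps.

\smallskip\noindent
(i) For suitable $p<4$, the Fourier coefficients of \eqref{series} lie in
$\ell^p$, where the resonant term $|u_n|^2u_n$ is bounded. After the linear
flow is removed, we measure each coefficient in a H\"older norm in time.
Integration in time then makes the non-resonant sum absolutely convergent,
and \eqref{4NLS} is solved locally by contraction.

\smallskip\noindent
(ii) The same trilinear inequality shows that the increments
$|u_n(t)|^2-|u_n(0)|^2$ gain a power of $\jb{n}$. Together with the
conservation of mass, this gives a global bound in $\ell^p$. It also shows
that the increment of the squared $H^s$-norm along the truncated flow is
bounded uniformly in the truncation, for almost every initial datum.

\smallskip\noindent
(iii) Such a pointwise bound already implies quasi-invariance. No moment of
the density has to be estimated.

\smallskip
The two facts quoted before the theorem serve only to identify the flow
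constructed here with $\Phi$. We use no estimate from \cite{OS,OW}.

\begin{remark}
The ingredients have the following origins. Fourier--Lebesgue spaces were
used for the renormalized cubic NLS by Christ \cite{Christ} and by Gr\"unrock
and Herr \cite{GH}, and they appear in \cite{FT}. Working with H\"older
regularity in time of the interaction representation is the approach of
Gubinelli \cite{Gub} and Chouk and Gubinelli \cite{CG}; see also \cite{Rob}.
Lemma~\ref{LEM:osc} is an elementary substitute for their Young integral.
The cancellation of the resonant term in $\dt|u_n|^2$ was exploited by
Takaoka and Tsutsumi \cite{TT}. Our global bound is an almost conservation
argument in the spirit of the $I$-method \cite{CKSTT}. The idea of estimating
the time-integrated energy increment in the explicit density is due to
Debussche and Tsutsumi \cite{DT}. Forlano and Seong \cite{FS} combined it with
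the local argument of Planchon, Tzvetkov, and Visciglia \cite{PTV}, and step
(iii) is a variant of their reasoning. See also the discussion of this
increment in \cite{CT} and the abstract criterion in \cite{TV}.
\end{remark}

\begin{remark}
The white noise $\mu_0$ is invariant under \eqref{4NLS} by \cite{OTW}, and
\cite{OS} asks what happens for $0<s\le\frac3{10}$. Theorem~\ref{THM:1}
answers this for $s>\frac14$. We make no claim for $0<s\le\frac14$, and we do
not recover the integrability bounds for the density obtained in \cite{FT}.
\end{remark}

\subsection{Organization}
Section~\ref{SEC:not} fixes the parameters. Section~\ref{SEC:pf} derives
Theorem~\ref{THM:1} from three deterministic statements about the truncated
equation. One of them, the approximation property, is proved in
Section~\ref{SEC:app} along with the local theory. The other two, a growth
bound and an energy estimate, are proved in Section~\ref{SEC:energy}.

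\section{Notations}\label{SEC:not}

Fix $s>\frac14$ and $0<\dl\le\min\big(\frac1{24},\frac{4s-1}{16}\big)$, and set
\begin{equation}\label{par}
\frac1p=\frac14+3\dl,\qquad \kappa=s-\frac14-4\dl,\qquad
\al=\frac58+\dl,\qquad \be=2-2\al=\frac34-2\dl .
\end{equation}
Then $2<p<4$, $\kappa\ge0$, and $\frac12<\al\le\be\le2\al$. Moreover,
\begin{equation}\label{par2}
\be p'>1,\qquad 4\al-2\be=1+8\dl,\qquad (s-\kappa)p>1,\qquad
2s=2\kappa+\tfrac12+8\dl ,
\end{equation}
where $p'$ is the conjugate exponent of $p$. Implicit constants depend only on
$s$ and $\dl$.

We identify $u=\sum_n u_ne^{inx}$ with the sequence $(u_n)_{n\in\Z}$. We write
$\|u\|_q$ for its $\ell^q$-norm and $\|u\|_{H^s}=\|\jb{n}^su_n\|_2$. Products
and absolute values of sequences inside these norms are taken termwise.
Since $(p/2)'>2$, H\"older's inequality gives
\begin{equation}\label{hol}
\sum_{n\in\Z}\jb{n}^{-\frac12}|a_n|\les\|a\|_{p/2}.
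\end{equation}
In particular, $\ell^p$ embeds continuously into $H^{-\frac14}(\T)$.
The projection onto the frequencies $|n|\le N$ is $\P_N$, with
$\P_\infty=\mathrm{Id}$, and $\P_{>N}=\mathrm{Id}-\P_N$.

A \emph{weight} is a non-decreasing function $m:[0,\infty)\to[0,\infty)$ with
$m(3x)\le Am(x)$ for all $x$, where $A=3^{\max(\kappa,1/\dl)}$. We also view
$m$ as the sequence $m_n=m(|n|)$. The two examples that we need are
$\jb{x}^\kappa$ and $\min(1,x/K)^{1/\dl}$, $K>0$.

On the Fourier side,
\begin{equation}\label{non}
\NN(u)_n=\sum_{j,k\ne0}u_{n+j}\cj{u_{n+j+k}}u_{n+k}-|u_n|^2u_n .
\end{equation}
The associated phase is
\[
\phi=(n+j)^4-(n+j+k)^4+(n+k)^4-n^4=-jk\big(j^2+k^2+3(2n+j+k)^2\big).
\]
For $j,k\ne0$, we therefore have
$|\phi|\gtrsim|jk|\max(|jk|,\jb{n}^2)$. Bounding the maximum from below by
$|jk|$, and by $|jk|^{\be/\al-1}\jb{n}^{2(2-\be/\al)}$, respectively, we get
\begin{equation}\label{phase}
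|\phi|^{-(1-\al)}\les|jk|^{-\be}
\qquad\text{and}\qquad
|\phi|^{-\al}\les\jb{n}^{-1-8\dl}|jk|^{-\be}.
\end{equation}

The symmetry $u(x,t)\mapsto\cj{u(x,-t)}$ preserves \eqref{4NLS}, its truncation
\eqref{trunc} below, and the above norms. Hence the deterministic statements
need only be proved for $t\ge0$.

\section{Proof of the main result}\label{SEC:pf}

\subsection{Truncated dynamics}

For $N\in\N$, consider the ordinary differential equation
\begin{equation}\label{trunc}
i\dt u=\dx^4u+\P_N\NN(u),\qquad u\in E_N=\mathrm{span}\{e^{inx}:|n|\le N\}.
\end{equation}
Since $\int_\T\NN(u)\cj u\,dx$ is real, the mass $\|u\|_2^2$ is conserved.
Thus \eqref{trunc} has a global flow $\Phi_N(t)$ on $E_N$.

\begin{lemma}[growth bound]\label{LEM:growth}
For $R,T\ge1$, there is $M=M(R,T)$ such that
$\|\Phi_N(t)\P_Nu\|_p\le M$ whenever $\|u\|_p\le R$, $|t|\le T$, and $N\in\N$.
\end{lemma}

\begin{proposition}[approximation]\label{PROP:app}
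For $u\in\ell^p$ and $t\in\R$, we have $\Phi_N(t)\P_Nu\to\Phi(t)u$ in $\ell^p$
as $N\to\infty$.
\end{proposition}

\subsection{Energy estimate}

Define the energy increment
\[
\Delta_N(t,u)=\|\Phi_N(t)\P_Nu\|_{H^s}^2-\|\P_Nu\|_{H^s}^2 .
\]

\begin{proposition}[energy estimate]\label{PROP:energy}
For $R,T\ge1$, there is $C(R,T)$ such that $|\Delta_N(t,u)|\le C(R,T)$
whenever $\|\jb{n}^\kappa u_n\|_p\le R$, $|t|\le T$, and $N\in\N$.
\end{proposition}

\subsection{A change-of-variable formula}

\begin{lemma}\label{LEM:change}
For every Borel function $F\ge0$ on $E_N$ and every $t\in\R$,
\[
\int F(\P_Nu)\,d\mu_s(u)
=\int F\big(\Phi_N(t)\P_Nu\big)\,e^{-\Delta_N(t,u)}\,d\mu_s(u).
\]
\end{lemma}

\begin{proof}
Write \eqref{trunc} as $\dt u_n=G_n(u)$. By \eqref{non}, the Wirtinger
derivative $\partial G_n/\partial u_n=-in^4+2i|u_n|^2$ is purely imaginary.
So the divergence $2\operatorname{Re}\sum_n\partial G_n/\partial u_n$ vanishes,
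and $\Phi_N(t)$ preserves the Lebesgue measure $da$ on $E_N$. The law of
$\P_Nu$ under $\mu_s$ is $Z_N^{-1}\exp(-\|a\|_{H^s}^2)\,da$, and the
substitution $a\mapsto\Phi_N(t)a$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}

Since $(s-\kappa)p>1$,
\[
\int\|\jb{n}^\kappa u_n\|_p^p\,d\mu_s(u)\les\sum_{n\in\Z}\jb{n}^{-(s-\kappa)p}<\infty .
\]
Hence Propositions \ref{PROP:app} and \ref{PROP:energy} apply to
$\mu_s$-almost every $u$. Fix $t\in\R$. The Borel function
$D(u)=\sup_N|\Delta_N(t,u)|$ is then finite almost everywhere.

Let $F\ge0$ be bounded and continuous on $H^{-\frac14}(\T)$. By
Lemma~\ref{LEM:change},
\[
\int F\big(\Phi_N(t)\P_Nu\big)e^{-D(u)}d\mu_s(u)\le\int F(\P_Nu)\,d\mu_s(u).
\]
Proposition~\ref{PROP:app} and bounded convergence give
\begin{equation}\label{dom}
\int F\big(\Phi(t)u\big)e^{-D(u)}d\mu_s(u)\le\int F(u)\,d\mu_s(u).
\end{equation}
By monotone convergence, \eqref{dom} extends to indicator functions of open
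sets. By the outer regularity of $\mu_s$, it extends to indicator functions of
all Borel sets $S$. Since $e^{-D}>0$ almost everywhere, $\mu_s(S)=0$ implies
$\mu_s(\Phi(t)^{-1}S)=0$. Applying this implication with $-t$ in place of $t$
to the set $\Phi(t)^{-1}S$, we obtain its converse. \qed

\section{Local theory and approximation by the truncated dynamics}\label{SEC:app}

\subsection{Function spaces and nonlinear estimates}

Let $I$ be a compact interval. For $f:I\to\mathbb C$, set
\[
\|f\|_I=\sup_{t\in I}|f(t)|
+|I|^\al\sup_{\substack{t,t'\in I\\ t\ne t'}}\frac{|f(t)-f(t')|}{|t-t'|^\al}.
\]
This norm satisfies $\|fg\|_I\le\|f\|_I\|g\|_I$, and it does not increase under
restriction to a subinterval. Let $X(I)\subset C(I;\ell^p)$ be the Banach space
of sequences of functions $v=(v_n)_{n\in\Z}$ with
\[
\|v\|_{X(I)}=\|V\|_p<\infty,\qquad\text{where } V_n=\|v_n\|_I .
\]
We always use the capital letter for this sequence of norms.

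\begin{lemma}\label{LEM:osc}
Let $J\subset I$ be an interval, $\phi\ne0$, and $0\le\theta\le\al$. Then
\[
\bigg|\int_Je^{-it\phi}f(t)\,dt\bigg|\les|J|^{1-\theta}|\phi|^{-\theta}\|f\|_I .
\]
\end{lemma}

\begin{proof}
Let $h=2\pi/|\phi|$. If $|J|\le h$, the trivial bound $|J|\|f\|_I$ suffices.
Otherwise, cut $J$ into intervals of length $h$ and one shorter interval.
On an interval of length $h$, the exponential has mean zero, so we may subtract
from $f$ its value at an endpoint. Such an interval thus contributes at most
$h(h/|I|)^\al\|f\|_I$. The total is at most
\[
\big(|J|(h/|I|)^\al+h\big)\|f\|_I\le2|J|(h/|J|)^\theta\|f\|_I . \qedhere
\]
\end{proof}

For non-negative sequences $f,g,h$, define
\[
B(f,g,h)_n=\sum_{j,k\in\Z}\jb{j}^{-\be}\jb{k}^{-\be}f_{n+j}\,g_{n+j+k}\,h_{n+k}.
\]
The following is the only multilinear estimate in the paper.

\begin{lemma}\label{LEM:tri}
We have $\|B(f,g,h)\|_p\les\|f\|_p\|g\|_p\|h\|_p$. For every weight $m$, we also have
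$\|mB(f,f,f)\|_p\les\|f\|_p^2\|mf\|_p$.
\end{lemma}

\begin{proof}
Since $\be p'>1$, H\"older's inequality in $(j,k)$ gives
\[
B(f,g,h)_n^p\les\sum_{j,k\in\Z}f_{n+j}^p\,g_{n+j+k}^p\,h_{n+k}^p .
\]
Now sum in $n$, noting that $(n,j,k)\mapsto(n+j,n+j+k,n+k)$ is a bijection of
$\Z^3$. The second bound follows from the first, because
$n=(n+j)-(n+j+k)+(n+k)$ implies $m_n\le A(m_{n+j}+m_{n+j+k}+m_{n+k})$.
\end{proof}

\subsection{Local well-posedness}

In terms of the interaction representation $v_n(t)=e^{itn^4}u_n(t)$, equation
\eqref{4NLS} reads
\begin{equation}\label{int}
\dt v_n=-i\sum_{j,k\ne0}e^{-it\phi}v_{n+j}\cj{v_{n+j+k}}v_{n+k}+i|v_n|^2v_n .
\end{equation}
The truncated equation \eqref{trunc} becomes \eqref{int} for $|n|\le N$, with
$v_n=0$ for $|n|>N$. We call such a $v$ a \emph{truncated solution}.

Let $I=[t_0,t_1]$ with $0<|I|\le1$. For $v,w,z\in X(I)$ and $t\in I$, define
\[
\D(v,w,z)_n(t)=-i\sum_{j,k\ne0}\int_{t_0}^te^{-it'\phi}v_{n+j}\cj{w_{n+j+k}}z_{n+k}\,dt'
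+i\int_{t_0}^tv_n\cj{w_n}z_n\,dt',
\]
and let $\D(v)=\D(v,v,v)$. Apply Lemma~\ref{LEM:osc} with $\theta=1-\al$ and
the first bound in \eqref{phase} to each term of the sum. The last integral is
controlled trivially by the term $j=k=0$ of $B$. We find that the series
converges absolutely, and that the increment of $\D(v,w,z)_n$ over any interval
$J\subset I$ is $O\big(|J|^\al B(V,W,Z)_n\big)$. As $\D(v,w,z)$ vanishes at
$t_0$, this gives
\[
\|\D(v,w,z)_n\|_I\les|I|^\al B(V,W,Z)_n .
\]
By Lemma~\ref{LEM:tri}, we conclude that, for every weight $m$,
\begin{align}
\|\D(v,w,z)\|_{X(I)}&\les|I|^\al\|v\|_{X(I)}\|w\|_{X(I)}\|z\|_{X(I)},\label{D1}\\
\|m\D(v)\|_{X(I)}&\les|I|^\al\|v\|_{X(I)}^2\|mv\|_{X(I)}.\label{D2}
\end{align}

\begin{lemma}\label{LEM:loc}
There is $c\in(0,1]$ with the following property. Let $M\ge1$, let
$I=[t_0,t_1]$ satisfy
\[
0<|I|\le\tau_M:=(cM^{-2})^{1/\al},
\]
and let $\|a\|_p,\|a'\|_p\le M$ and $N\in\N\cup\{\infty\}$.

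\smallskip\noindent
\textup{(i)} The equation $v=\P_N(a+\D(v))$ has a unique solution $v^{N,a}$
with $\|v^{N,a}\|_{X(I)}\le2M$. For finite $N$, it is the truncated solution
equal to $\P_Na$ at time $t_0$.

\smallskip\noindent
\textup{(ii)} We have
$\|v^{\infty,a}-v^{N,a'}\|_{X(I)}\le2\|\P_{>N}v^{\infty,a}\|_{X(I)}+2\|a-a'\|_p$.

\smallskip\noindent
\textup{(iii)} For finite $N$ and every weight $m$, we have
$\|mv^{N,a}\|_{X(I)}\le2\|ma\|_p$.
\end{lemma}

\begin{proof}
The map $\D$ is trilinear over $\R$. So, by \eqref{D1}, if $c$ is small then
$\D$ is $\frac12$-Lipschitz on the closed ball of radius $2M$ in $X(I)$.
Also $\D(0)=0$, $\|a\|_{X(I)}=\|a\|_p$, and $\P_N$ has norm one. The contraction
principle now gives $v^{N,a}$. For finite $N$, all the sums are finite, and the
fixed point equation is the integral form of the truncated equation.
This proves (i).

For (ii), write $v=v^{\infty,a}$ and $w=v^{N,a'}$. Then
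\[
v-w=\P_{>N}v+\P_N(a-a')+\P_N\big(\D(v)-\D(w)\big),
\]
and the last term has norm at most $\frac12\|v-w\|_{X(I)}$.

For (iii), if $c$ is small then \eqref{D2} gives
$\|mv^{N,a}\|_{X(I)}\le\|ma\|_p+\frac12\|mv^{N,a}\|_{X(I)}$. The last norm is
finite because $N$ is.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:app}}

We use Lemma~\ref{LEM:growth}, whose proof in Section~\ref{SEC:energy} does not
rely on this subsection. Let $R,T\ge1$ and $\|u\|_p\le R$, and let $v^N$ be the
truncated solution with $v^N(0)=\P_Nu$. Take any $M\ge M(R,T)$, and divide
$[0,T]$ into finitely many intervals of length at most $\tau_M$.

Let $I=[t_0,t_1]$ be one of them, and suppose that $v^N(t_0)$ converges in
$\ell^p$ to some $a$. This is true when $t_0=0$. Then $\|a\|_p\le M$, and
Lemma~\ref{LEM:loc}\,(ii) with $a'=v^N(t_0)$ shows that $v^N\to v^{\infty,a}$
in $X(I)$. Here $\|\P_{>N}v^{\infty,a}\|_{X(I)}$ tends to zero because it is the
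tail of an $\ell^p$-norm. By induction over the intervals,
\[
\Psi(t)u:=\lim_{N\to\infty}\Phi_N(t)\P_Nu
\]
exists in $\ell^p$ for $0\le t\le T$. By Lemma~\ref{LEM:loc}\,(ii) with
$N=\infty$, the map $\Psi(t)$ is Lipschitz on the ball $\|u\|_p\le R$.

It remains to check that $\Psi(t)=\Phi(t)$ on $\ell^p$. Suppose first that $u$
is smooth, and let $w$ be the interaction representation of the smooth solution
of \eqref{4NLS} with data $u$. Then $w\in X([0,T])$, and we may choose $M$ above
so that also $\|w\|_{X([0,T])}\le M$. On each interval of the partition,
$w=w(t_0)+\D(w)$. By uniqueness in Lemma~\ref{LEM:loc}\,(i) and induction,
$w=\lim_Nv^N$. Thus $\Psi(t)u=\Phi(t)u$ for smooth $u$. Both maps are continuous
from $\ell^p$ to $H^{-\frac14}(\T)$, and smooth functions are dense in $\ell^p$,
so they agree on $\ell^p$. \qed

\section{Almost conservation of the actions}\label{SEC:energy}

\subsection{Main proposition}

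For a truncated solution $v$, set
\[
d_n(t)=|v_n(t)|^2-|v_n(0)|^2=|u_n(t)|^2-|u_n(0)|^2 .
\]
Lemma~\ref{LEM:growth} and Proposition~\ref{PROP:energy} both follow from the
next estimate, with two different weights.

\begin{proposition}\label{PROP:act}
For $T\ge1$, there is $M_0(T)\ge1$ with the following property. Let
$M\ge M_0(T)$ and $0<T'\le T$, and let $v$ be a truncated solution with
$\|v(t)\|_p\le M$ on $[0,T']$. Then, for every weight $m$ and every $t\in[0,T']$,
\begin{equation}\label{act}
\sum_{n\in\Z}\jb{n}^{\frac12+8\dl}m_n^2|d_n(t)|
\les TM^4\Big(\|mv(0)\|_p^2+M^2m(M^4)^2\Big),
\end{equation}
uniformly in $N$.
\end{proposition}

\begin{proof}
Let $H=\sup_{0\le t\le T'}\|mv(t)\|_p$, which is finite. The resonant term in
\eqref{int} does not change $|v_n|$, so
\[
\dt|v_n|^2=2\operatorname{Im}\sum_{j,k\ne0}
e^{-it\phi}v_{n+j}\cj{v_{n+j+k}}v_{n+k}\cj{v_n}.
\]
Integrate this over an interval $I=[t_0,t_1]\subset[0,T']$ with
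$0<|I|\le\tau_M$. Lemma~\ref{LEM:osc} with $\theta=\al$ and the second bound in
\eqref{phase} give
\[
\jb{n}^{1+8\dl}|d_n(t_1)-d_n(t_0)|\les\tau_M^{1-\al}\,V_n\,B(V,V,V)_n .
\]
By Lemma~\ref{LEM:loc} with $a=v(t_0)$, we have $\|V\|_p\le2M$ and
$\|mV\|_p\le2H$. Hence, by Lemma~\ref{LEM:tri},
\[
\big\|\jb{n}^{1+8\dl}m_n^2\big(d_n(t_1)-d_n(t_0)\big)\big\|_{p/2}
\les\tau_M^{1-\al}\|mV\|_p\|mB(V,V,V)\|_p\les\tau_M^{1-\al}M^2H^2 .
\]
We can divide $[0,t]$ into at most $2T/\tau_M$ such intervals, and
$\tau_M^{-\al}=M^2/c$. Summing, we obtain
\begin{equation}\label{act2}
\big\|\jb{n}^{1+8\dl}m_n^2d_n(t)\big\|_{p/2}\le C_0TM^4H^2,\qquad 0\le t\le T',
\end{equation}
where $C_0$ depends only on $s$ and $\dl$.

To bound $H$, split $\|mv(t)\|_p^2=\|m_n^2|v_n(t)|^2\|_{p/2}$ at $|n|=M^4$.
For $|n|\le M^4$, use $m_n\le m(M^4)$. For $|n|>M^4$, use
$|v_n(t)|^2\le|v_n(0)|^2+|d_n(t)|$ and \eqref{act2}. This gives
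\[
H^2\le M^2m(M^4)^2+\|mv(0)\|_p^2+C_0TM^{-32\dl}H^2 .
\]
Choose $M_0(T)$ so that $C_0TM_0^{-32\dl}\le\frac12$, and absorb the last term.
Inserting the resulting bound on $H$ into \eqref{act2} and applying \eqref{hol},
we obtain \eqref{act}.
\end{proof}

\subsection{Proof of Lemma \ref{LEM:growth}}

Let $v$ be a truncated solution with $\|v(0)\|_p\le R$, and let
$M\ge\max(M_0(T),2R)$. Suppose that $\|v(t)\|_p$ reaches the value $M$ on
$[0,T]$, and let $T'$ be the first time it does. Put
\[
K=M^{4+\dl},\qquad m(x)=\min(1,x/K)^{1/\dl}.
\]
Then $m\le1$, $m(M^4)=M^{-1}$, and $m_n=1$ for $|n|>K$. Therefore \eqref{act}
yields
\[
E:=\sum_{|n|>K}|d_n(T')|\les K^{-\frac12}TM^4R^2=TR^2M^{2-\frac\dl2}.
\]
The conservation of mass says that $\sum_nd_n(T')=0$. Together with H\"older's
inequality and $1-\frac2p=\frac12-6\dl$, it controls the low frequencies:
\[
\sum_{|n|\le K}|v_n(T')|^2\le\sum_{|n|\le K}|v_n(0)|^2+E
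\les K^{\frac12-6\dl}R^2+E .
\]
At the high frequencies, use $|v_n(T')|^2\le|v_n(0)|^2+|d_n(T')|$. Since
$\ell^1\subset\ell^{p/2}$ and $(4+\dl)(\frac12-6\dl)\le2-\frac\dl2$, we arrive at
\[
M^2=\big\||v_n(T')|^2\big\|_{p/2}\le\sum_{|n|\le K}|v_n(T')|^2+R^2+E
\les TR^2M^{2-\frac\dl2}.
\]
This is impossible once $M$ is large in terms of $R$ and $T$. For such $M$,
we thus have $\|v(t)\|_p<M$ on $[0,T]$, for every $N$. \qed

\subsection{Proof of Proposition \ref{PROP:energy}}

Let $\|\jb{n}^\kappa u_n\|_p\le R$. Since $\kappa\ge0$, we have $\|u\|_p\le R$.
By Lemma~\ref{LEM:growth}, we may apply Proposition~\ref{PROP:act} to the
truncated solution with $v(0)=\P_Nu$, taking $T'=T$ and
$M=\max(M(R,T),M_0(T))$. Choose $m(x)=\jb{x}^\kappa$, and recall from
\eqref{par2} that $2s=2\kappa+\frac12+8\dl$. For $0\le t\le T$, we obtain
\[
|\Delta_N(t,u)|\le\sum_{n\in\Z}\jb{n}^{2s}|d_n(t)|
\les TM^4\big(R^2+M^2\jb{M^4}^{2\kappa}\big),
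\]
and the right-hand side does not depend on $N$. \qed

\end{document}
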